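\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Gray--Hervella Classes and Quaternionic Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'\i n Cabrera \& Swann found the rules that relate the Gray--Hervella
classes of $I$, $J$ and $K$ on an almost hyper-Hermitian manifold. We give a
short proof of their theorem by elementary linear algebra, with no
decomposition into $Sp(n)$-modules. We also obtain, by a count done by hand,
their bounds of $167$ types in general dimension and $144$ types in
dimension eight.
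\end{abstract}

\tableofcontents

\section{Introduction}

The sixteen classes of almost Hermitian manifolds defined by Gray \&
Hervella~\cite{GH} record which of four components of the covariant derivative
of the K\"ahler form are present. An almost hyper-Hermitian structure
$(g,I,J,K)$ has three such classes, and they constrain one another. For
example, Obata~\cite{Obata} showed that $K$ is integrable when $I$ and $J$
are, and Hitchin~\cite{Hitchin} showed that the three K\"ahler forms are
parallel when they are closed.

The general rules are due to Mart\'\i n Cabrera \& Swann
\cite[Theorem~4.1]{MCS}. Their proof splits the Gray--Hervella modules
$\W_1,\dots,\W_4$ into eight pieces under $Sp(n)U(1)$. The standard
representation of $Sp(n)$ occurs in all four modules, so they compute the four
corresponding projections and compare the coefficients. Later work
\cite{MC,MCS2} expresses the covariant derivatives through exterior
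derivatives, and direct arguments are available for some individual relations
\cite{GM,Ivanov}, see Remark~\ref{rem:known}.

We keep one idea from~\cite{MCS}: the three covariant derivatives are described
by the sums and differences of three tensors in a single space~$P$. The module
decompositions and projection formul\ae\ are replaced by a symmetry argument.
Each Gray--Hervella module of $I$ corresponds to a subspace of $P$. This
subspace is preserved by $I$, $J$ and $K$, since these conjugate $I$ to
$\pm I$. It is therefore preserved by $\frac12(1+I+J+K)$, which permutes
$I,J,K$ cyclically. Thus $I$, $J$ and $K$ all define the \emph{same} four
subspaces of~$P$. One contraction shows that certain pairs of these meet only
in zero, and the rules follow.

Definitions are collected in \S\ref{sec:prelim}; the Gray--Hervella
decomposition recalled there is the only result that our proofs quote. The
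symmetry argument is Lemma~\ref{lem:same} and the contraction is in
Lemma~\ref{lem:meet}. The theorem is proved in \S\ref{sec:hH}, and the types
are counted in \S\ref{sec:tables}. The almost quaternion-Hermitian types, a
separate topic of~\cite{MCS}, are not considered here.

\section{Preliminaries}
\label{sec:prelim}

Let $M$ be an \emph{almost hyper-Hermitian} manifold of dimension $4n$, $n>1$.
Thus $M$ has a metric $g=\ip\cdot\cdot$ and orthogonal almost complex
structures $I$, $J$ and $K=IJ=-JI$, with K\"ahler forms
$\omega_A(X,Y)=\ip X{AY}$. The Levi-Civita connection is denoted by $\nabla$,
and $M$ is \emph{hyperK\"ahler} if all three forms are parallel.

We work in one tangent space $V=T_xM$, with orthonormal basis $\{e_r\}$, and
sum over repeated indices~$r$. A linear map
$T\colon V\to\operatorname{End}V$, $X\mapsto T_X$, is identified with the
tensor $T(X,Y,Z)=\ip{T_XY}Z$ and given the usual tensor norm. An element
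$q\in O(V)$ acts by
\begin{equation}
\label{eq:action}
(q\cdot T)_X=q\,T_{q^{-1}X}\,q^{-1}.
\end{equation}

\subsection{The Gray--Hervella Decomposition}

For an orthogonal complex structure $A$ on $V$, let $\W^A$ be the space of
those $T$ for which every $T_X$ is skew-symmetric and anticommutes with~$A$.
For $A=I,J,K$ it contains $\nabla A=-\nabla\omega_A$. By~\cite{GH}, the space
$\W^A$ is the orthogonal direct sum of four subspaces $\W_i^A$, with
\[
\W_1^A+\W_2^A=\{T:T_{AX}=-AT_X\},\qquad
\W_3^A+\W_4^A=\{T:T_{AX}=AT_X\}.
\]
The first of these sums consists of the real parts of the elements of
$\Lambda^{1,0}\otimes\Lambda^{2,0}$. In it, $\W_1^A$ is the space of totally
skew tensors, of real dimension $2\binom{2n}3$, and $\W_2^A$ is the space of
tensors with zero cyclic sum. In the second sum, $\W_3^A$ is the kernel of
$T\mapsto T_{e_r}e_r$ and $\W_4^A$ is its orthogonal complement. These
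descriptions show that
\begin{equation}
\label{eq:natural}
\W_i^{-A}=\W_i^A,\qquad q\cdot\W_i^A=\W_i^{qAq^{-1}}\quad\text{for }q\in O(V).
\end{equation}
A \emph{class} is a sum of some of the $\W_i$. We omit the superscript $A$ in
statements about $\nabla\omega_A$.

\subsection{Quaternionic Linear Algebra}

Let $S$ be the space of symmetric endomorphisms of $V$ that commute with $I$,
$J$ and $K$, and put
\[
P=\operatorname{Hom}_{\mathbb R}(V,S).
\]

\begin{lemma}
\label{lem:split}
The space of skew-symmetric endomorphisms anticommuting with $I$ is the
orthogonal direct sum $JS+KS$.
\end{lemma}

\begin{proof}
Conjugation by $J$ is an isometric involution of this space, equal to $+1$ on
$JS$ and to $-1$ on $KS$. If $\sigma$ is in the $(+1)$-eigenspace, then
$J^{-1}\sigma$ is symmetric and commutes with $I$ and $J$, so $\sigma\in JS$.
If $\sigma$ is in the $(-1)$-eigenspace, then it commutes with $K$, and
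likewise $\sigma\in KS$.
\end{proof}

\section{Quaternionic Decompositions}
\label{sec:decompositions}

For $v\in P$, set
\[
\Phi_I(v)_X=Jv(KX)+Kv(JX),\qquad \Psi_I(v)_X=Jv(KX)-Kv(JX).
\]
Definitions and formul\ae\ written for $I$ are extended to $J$ and $K$ by
cyclic permutation.

\begin{lemma}
\label{lem:b}
The maps $\Phi_I\colon P\to\W_1^I+\W_2^I$ and
$\Psi_I\colon P\to\W_3^I+\W_4^I$ are isomorphisms that multiply lengths
by~$\sqrt2$. There are $b_I,b_J,b_K\in P$ satisfying
\begin{equation}
\label{eq:b}
2\nabla I=\Phi_I(b_K-b_J)+\Psi_I(b_K+b_J)
\end{equation}
and its cyclic permutations.
\end{lemma}

\begin{proof}
If $T_X=Jv(KX)\pm Kv(JX)$, then $T_{IX}=Jv(JX)\mp Kv(KX)=\mp IT_X$. Together
with Lemma~\ref{lem:split}, this shows that the maps have the stated targets
and that $|T|^2=2|v|^2$. By the same lemma, any $T\in\W^I$ has the form
$T_X=Ju(KX)+Kw(JX)$ with $u,w\in P$. Then $2T=\Phi_I(u+w)+\Psi_I(u-w)$, so both
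maps are onto.

Now use Lemma~\ref{lem:split} to write
$\nabla_XA=\sum_{B\ne A}B\,a_{AB}(X)$, where $A,B\in\{I,J,K\}$ and
$a_{AB}\in P$. Differentiating $AB+BA=0$ gives $a_{AB}+a_{BA}=0$. Define $b_K$
by $b_K(KX)=a_{IJ}(X)$, and $b_I$, $b_J$ cyclically. Then
$\nabla_XI=Jb_K(KX)-Kb_J(JX)$, which is~\eqref{eq:b}.
\end{proof}

Equation~\eqref{eq:b} is a form of \cite[Lemma~3.1]{MCS} and of the two
formul\ae\ that follow it there. In the notation of that paper,
$b_A=A_{(1)}(\lambda_A\otimes g+\alpha_A)$. We shall never need to separate
the two terms.

Pull the Gray--Hervella spaces back to $P$ by putting
\[
P_i^I=\Phi_I^{-1}(\W_i^I)\quad(i=1,2),\qquad
P_i^I=\Psi_I^{-1}(\W_i^I)\quad(i=3,4).
\]

\begin{lemma}
\label{lem:same}
For each $i$, we have $P_i^I=P_i^J=P_i^K$.
\end{lemma}

\begin{proof}
Let $q$ be a unit quaternion, acting on $V$ through $I,J,K$. It commutes with
the values of any $v\in P$, so \eqref{eq:action} becomes
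$(q\cdot v)(X)=v(q^{-1}X)$. Writing $J'=qJq^{-1}$ and $K'=qKq^{-1}$, we get
\begin{equation}
\label{eq:equivariant}
\bigl(q\cdot\Phi_I(v)\bigr)_X=J'(q\cdot v)(K'X)+K'(q\cdot v)(J'X).
\end{equation}
The same holds for $\Psi_I$, with a minus sign between the terms.

First let $q$ be $I$, $J$ or $K$. Conjugation by $q$ changes each of $I,J,K$ at
most by a sign. So $q$ preserves $\W_i^I$ by~\eqref{eq:natural}, and it
commutes up to sign with $\Phi_I$ and $\Psi_I$ by~\eqref{eq:equivariant}. Hence
$I$, $J$ and $K$ preserve $P_i^I$.

Now let $q=\frac12(1+I+J+K)$. As $q^{-1}=\frac12(1+I^{-1}+J^{-1}+K^{-1})$, we
have
\[
q\cdot v=\tfrac12(v+I\cdot v+J\cdot v+K\cdot v),
\]
and so $q\cdot P_i^I=P_i^I$. On the other hand, conjugation by $q$ sends
$(I,J,K)$ to $(J,K,I)$, so \eqref{eq:natural} and~\eqref{eq:equivariant} give
$q\cdot P_i^I=P_i^J$. Thus $P_i^I=P_i^J$, and cyclically $P_i^J=P_i^K$.
\end{proof}

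Write $P_i$ for this common subspace and $\pi_i$ for the orthogonal projection
onto it. Lemma~\ref{lem:b} gives $P_2=P_1^\perp$ and $P_4=P_3^\perp$, and the
two lemmas combine as follows.

\begin{proposition}
\label{prop:components}
For any ordering $A,B,C$ of $I,J,K$,
\[
\sqrt2\,\bigl|(\nabla\omega_A)_{\W_i}\bigr|=
\begin{cases}
|\pi_i(b_B-b_C)|,& i=1,2,\\
|\pi_i(b_B+b_C)|,& i=3,4.
\end{cases}
\]
\end{proposition}

It remains to compare the two splittings $P=P_1+P_2$ and $P=P_3+P_4$.

\begin{lemma}
\label{lem:meet}
We have $P_1\cap P_4=P_2\cap P_4=\{0\}$. If $n=2$, then also
$P_1\cap P_3=\{0\}$.
\end{lemma}

\begin{proof}
Define $t\colon P\to V$ by $t(v)=v(e_r)e_r$. Changing to the basis $\{Ae_r\}$
shows that $v(Ae_r)e_r=-At(v)$ for $A=I,J,K$. Therefore
\begin{equation}
\label{eq:traces}
\Psi_I(v)_{e_r}e_r=-2It(v),\qquad \Phi_I(v)_{e_r}Je_r=2Kt(v).
\end{equation}
The first equation says that $P_3=\ker t$.

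It is enough to prove that $t(P_1)=t(P_2)=V$. Indeed, this gives
$P_1+P_3=P_2+P_3=P$, and the first assertion follows on taking orthogonal
complements. When $n=2$ we have $\dim P_1=8=\dim V$, so $t$ is then also
injective on~$P_1$.

By the second equation in~\eqref{eq:traces}, we must show that the contraction
$c(T)=T(e_r,Je_r,\cdot)$ maps each of $\W_1^I$ and $\W_2^I$ onto $V^*$. Let
$Z\in V$. Since $n>1$, there is a unit vector $Y$ orthogonal to $Z$, $IZ$, $JZ$
and $KZ$. Extend $g$ and $c$ complex linearly, and consider the $(1,0)$-forms
for $I$
\[
\alpha=\ip{Y+\mathrm iIY}\cdot,\qquad
\beta=\ip{JY+\mathrm iKY}\cdot,\qquad
\gamma=\ip{Z+\mathrm iIZ}\cdot.
\]
The skew pairing $h(\xi,\zeta)=\xi(e_r)\zeta(Je_r)$ has $h(\alpha,\beta)=2$ and
$h(\alpha,\gamma)=h(\beta,\gamma)=0$. So, with
$\xi\wedge\zeta=\xi\otimes\zeta-\zeta\otimes\xi$, the tensors
\[
\tau_1=\alpha\otimes(\beta\wedge\gamma),\qquad
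\tau_2=\beta\otimes(\gamma\wedge\alpha),\qquad
\tau_3=\gamma\otimes(\alpha\wedge\beta)
\]
satisfy $c(\tau_1)=c(\tau_2)=2\gamma$ and $c(\tau_3)=0$. Each has cyclic sum
$\tau_1+\tau_2+\tau_3$, which is totally skew. Hence
$\operatorname{Re}(\tau_1+\tau_2+\tau_3)\in\W_1^I$ and
$\operatorname{Re}(\tau_1-\tau_3)\in\W_2^I$. Their images under $c$ are
$4\ip Z\cdot$ and $2\ip Z\cdot$, and $Z$ was arbitrary.
\end{proof}

\section{Almost Hyper-Hermitian Structures}
\label{sec:hH}

Parts (i)--(v) below make up Theorem~4.1 of~\cite{MCS}. Part~(vi) appears in
the tables of that paper; we add it because it is needed for counting types.

\begin{theorem}[Mart\'\i n Cabrera \& Swann]
\label{thm:main}
The following hold on any almost hyper-Hermitian manifold $M$ of dimension
$4n\geqslant8$.
\begin{enumerate}
\item[\rm(i)] If $\nabla\omega_I\in\W_3+\W_4$, then $\nabla\omega_J$ and
$\nabla\omega_K$ lie in exactly the same classes.
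\item[\rm(ii)] For $i=1,2$, if
$\nabla\omega_I,\nabla\omega_J\in\W_i+\W_3+\W_4$, then
$\nabla\omega_K\in\W_i+\W_3+\W_4$.
\item[\rm(iii)] If $\nabla\omega_I,\nabla\omega_J\in\W_1+\W_2$, then
$\nabla\omega_K\in\W_3+\W_4$.
\item[\rm(iv)] For $i=1,2$, if
$\nabla\omega_I,\nabla\omega_J\in\W_1+\W_2+\W_4$ and
$\nabla\omega_K\in\W_i+\W_3+\W_4$, then $\nabla\omega_K\in\W_3+\W_4$.
\item[\rm(v)] For $n=2$, if
$\nabla\omega_I,\nabla\omega_J\in\W_1+\W_2+\W_3$ and
$\nabla\omega_K\in\W_1+\W_3+\W_4$, then $\nabla\omega_K\in\W_3+\W_4$.
\item[\rm(vi)] For $\{i,j\}=\{1,2\}$, if $\nabla\omega_I\in\W_i$,
$\nabla\omega_J\in\W_j+\W_4$ and $\nabla\omega_K\in\W_1+\W_2+\W_3$, then $M$ is
hyperK\"ahler.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:components} at each point.

In (i), the hypothesis is $b_J=b_K$. Thus $b_I\pm b_K=b_I\pm b_J$, and
corresponding components of $\nabla\omega_J$ and $\nabla\omega_K$ have equal
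length.

In (ii), the subspace $P_i$ contains $b_J-b_K$ and $b_K-b_I$, so it contains
their sum $b_J-b_I$.

In (iii), (iv) and (v) we must show that
\[
b_J-b_I=(b_J+b_K)-(b_K+b_I)
\]
is zero. The hypotheses place this element in $\{0\}$, in $P_i\cap P_4$ and in
$P_1\cap P_3$, respectively. So it vanishes by Lemma~\ref{lem:meet}.

In (vi), the condition on $I$ gives $b_J=-b_K\in P_i$. The conditions on $J$
and $K$ then give $b_I+b_K\in P_4$ and $b_I-b_K\in P_j\cap P_3$. But
\[
b_I-b_K=(b_I+b_K)-2b_K\in P_4+P_i=(P_3\cap P_j)^\perp.
\]
Hence $b_I=b_K\in P_i\cap P_4=\{0\}$, and all three tensors $b_A$ vanish.
\end{proof}

As Proposition~\ref{prop:components} is symmetric in $I,J,K$, the theorem holds
for every ordering of the three structures.

\begin{remark}
\label{rem:known}
The class $\W_3+\W_4$ is that of integrable structures, so (i) contains the
result of Obata~\cite{Obata}. Applying (iii) three times shows that $M$ is
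hyperK\"ahler if all three structures are of class $\W_1+\W_2$. This extension
of Hitchin's lemma is due to Murakoshi, Sekigawa \& Yamada~\cite{MSY}. Gentili
\& Moroianu \cite[Lemma~4.1]{GM} prove the $\W_4$-part of~(i) directly. The
case $i=1$ of~(ii) also follows from an identity between the three Nijenhuis
tensors, see \cite[\S9]{Ivanov}.
\end{remark}

\section{Tables and Comments}
\label{sec:tables}

For $A=I,J,K$, let $\nu_A\subset\{1,2\}$ and $\rho_A\subset\{3,4\}$ list the
components of $\nabla\omega_A$ that are not identically zero. The \emph{type}
of $M$ is the unordered triple of pairs $(\nu_A,\rho_A)$. We write these sets
without braces, so that $12$ stands for $\{1,2\}$.

\begin{theorem}[Mart\'\i n Cabrera \& Swann]
There are at most $167$ almost hyper-Hermitian types in dimension
$4n\geqslant12$, and at most $144$ in dimension~$8$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}(ii), each of the indices $1$ and $2$ lies in none,
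two or three of the sets $\nu_A$. Up to order, this leaves the ten triples in
Table~\ref{tab:count}. For any ordering $A,B,C$ of $I,J,K$, parts (iii)--(v)
say that the union $\rho_A\cup\rho_B$
\begin{itemize}
\item is non-empty, if $\nu_C\ne\emptyset$;
\item contains $3$, if $\nu_C=1$ or $\nu_C=2$;
\item equals $34$, if $\nu_C=1$ and $n=2$.
\end{itemize}
We count the choices of the $\rho_A$ for each triple $(\nu_I,\nu_J,\nu_K)$.

For $(\emptyset,\emptyset,\emptyset)$, part~(i) makes the $\rho_A$ equal, so
there are $4$ choices.

For $(\emptyset,\nu,\nu)$ with $\nu\ne\emptyset$, part~(i) gives
$\rho_J=\rho_K$. Of the $16$ pairs $(\rho_I,\rho_J)$, there are $15$ with
non-empty union, $12$ with $3$ in the union, and $9$ with union~$34$.

For $(\nu,\nu,\nu)$ with $\nu\ne\emptyset$, the $\rho_A$ form one of $20$
unordered triples. At most one member is empty in $16$ of these. At least two
members contain $3$ in $4+3\cdot2=10$ of them. If at least two must also
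contain $4$, there remain the four triples $(34,34,\rho)$ and the triple
$(34,3,4)$.

For $(\nu,12,12)$ with $\nu=1$ or $2$, consider the $10$ unordered pairs
$\rho_J,\rho_K$. Seven have $3$ in the union, and two of these have an empty
member. Five have union $34$, and one of these has an empty member. There are
four choices of $\rho_I$, except that $\emptyset$ is excluded when the pair has
an empty member. The totals are $28-2=26$ and $20-1=19$.

For $(1,2,12)$, take $\rho_K=34,\,3,\,4,\,\emptyset$ in turn. The numbers of
pairs $(\rho_I,\rho_J)$ allowed by the conditions above are $15,15,4,4$ in
general, and $15,8,4,2$ for $n=2$. Part~(vi) excludes
$(\rho_I,\rho_J,\rho_K)=(\emptyset,4,3)$ and $(4,\emptyset,3)$, the second of
which is already absent for $n=2$. This leaves $36$ and $28$ choices.

The counts are added up in Table~\ref{tab:count}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccc|cc}
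\hline
$\nu_I$&$\nu_J$&$\nu_K$&$\dim M\geqslant12$&$\dim M=8$\\
\hline
$\emptyset$&$\emptyset$&$\emptyset$&4&4\\
$\emptyset$&12&12&15&15\\
$\emptyset$&2&2&12&12\\
$\emptyset$&1&1&12&9\\
12&12&12&16&16\\
2&2&2&10&10\\
1&1&1&10&5\\
2&12&12&26&26\\
1&12&12&26&19\\
1&2&12&36&28\\
\hline
\multicolumn{3}{c|}{Total}&167&144\\
\hline
\end{tabular}
\caption{Upper bounds for the numbers of almost hyper-Hermitian types.}
\label{tab:count}
\end{table}

These totals agree with those read from the $816$ tabulated cases
in~\cite[\S6]{MCS}. As in that paper, they are upper bounds: we do not claim
that every type is realised by a manifold.

\end{document}
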